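\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\pic}{\operatorname{Pic}}
\newcommand{\git}{/\!\!/}
\newcommand{\su}{\mathcal{SU}_C(r)}
\newcommand{\uu}{\mathcal{U}_C(r,0)}
\newcommand{\urg}{\mathcal{U}_C(r,rg)}

\begin{document}

\title[Coherent systems and point sets]{Coherent systems and point sets:
a short proof of the Bolognesi--Brivio theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $C$ be a smooth projective complex curve of genus $g>1$. Bolognesi and
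Brivio proved that, for $\alpha>g(r-1)$, the moduli space of $\alpha$-stable
coherent systems of type $(r,rg,r)$ is birationally fibered over $C^{(rg)}$,
with fiber $(\PP^{r-1})^{rg}\git PGL(r)$. We derive this from two slope
inequalities and one family of elementary transformations of the trivial
bundle. The argument needs no previous knowledge of the geometry of the moduli
space, and it works on every curve and in every degree $d>r$. We also recover
the fibration of $\su$ over $\PP^{(r-1)g}$.
\end{abstract}

\maketitle

\section{Introduction}

Let $C$ be a smooth connected projective curve of genus $g$ over $\CC$, and fix
integers $d>r\geq 2$. We write $\mathcal U_C(r,d)$ for the moduli space of
semi-stable bundles of rank $r$ and degree $d$, and $\su\subset\uu$ for the
locus where the determinant is trivial. A coherent system of type $(r,d,k)$ is
a bundle $F$ of rank $r$ and degree $d$ with a $k$-dimensional subspace
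$V\subset H^0(F)$. The systems that are stable with respect to a real parameter
$\alpha$ have a moduli space $G_\alpha(r,d,k)$.

It has been known since the work of Tyurin \cite{Ty} that a general bundle of
rank $r$ and degree $rg$ is determined by the $rg$ points where its sections
become dependent, together with the linear relations that hold there (see also
the introduction of \cite{Kr}). Bolognesi and Brivio used these data to fiber
moduli spaces in GIT quotients of point sets, first for vector bundles
\cite{BB0} and then for coherent systems \cite{BB}. Our aim is a short proof of
their main theorem.

We begin by writing down the fibration. Let
\[
M:=(\PP^{r-1})^d\git PGL(r),\qquad X:=(C^d\times M)/\Sigma_d,
\]
where the GIT quotient is taken with equal weights, and the symmetric group
$\Sigma_d$ permutes the points of $C$ and those of $\PP^{r-1}$ simultaneously.
Let $\pi\colon X\to C^{(d)}$ be the projection. The group $\Sigma_d$ acts
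freely on the open set $C^d_0\subset C^d$ of distinct points. Hence, over the
reduced divisors, $\pi$ is an \'etale locally trivial fibration with fiber $M$.

\begin{theorem}\label{main}
If $\alpha>\frac dr(r-1)$, then $G_\alpha(r,d,r)$ is irreducible and birational
to $X$. In particular, for $g>1$ and $\alpha>g(r-1)$, the space
$G_\alpha(r,rg,r)$ is birational to a fibration over $C^{(rg)}$ with fiber
$(\PP^{r-1})^{rg}\git PGL(r)$.
\end{theorem}

The second sentence is \cite[Thm.~1.1]{BB}, where $C$ is assumed
non-hyperelliptic if $g>2$. As in that paper, the fiber of a fibration means
its general fiber. The same family of bundles gives the companion statement
\cite[Thm.~1.2]{BB}.

\begin{theorem}\label{bundles}
Let $g>1$ and $d=rg$. Then $\uu$ is birational to $X$, and $\su$ is birational
to a fibration over $\PP^{(r-1)g}$ with fiber $(\PP^{r-1})^{rg}\git PGL(r)$.
\end{theorem}

The proof in \cite{BB} starts from the structure theory of $G_\alpha(r,d,r)$
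for large $\alpha$, notably the irreducibility and smoothness theorem of
Bradlow, Garc\'ia-Prada, Mu\~noz and Newstead \cite[Thm.~5.6]{BGMN}. It then
defines a map from the compactified moduli space to $C^{(rg)}$ by means of
Jordan--H\"older graded objects. The fibers are identified by comparing
$\alpha$-stability with the Hilbert--Mumford criterion in both directions.

Two observations allow us to do without these steps. First, the fibers of $X$
are GIT quotients by construction. It is therefore enough to treat point sets
in linear general position, on which $PGL(r)$ acts freely. Second, the space of
Tyurin's parameters is open in a tower of projective bundles which carries
\emph{all} the $\alpha$-stable systems. This one family gives the map to the
moduli space, the irreducibility of the target and the density of the image.
Thus the proof of Theorem \ref{main} involves no deformation theory, dimension
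count, S-equivalence or numerical criterion. About $G_\alpha(r,d,r)$ we use
only that it exists as a coarse moduli space and that stability is open.

The individual ingredients are not new, and our contribution is the shorter
route through them. The parametrization is Tyurin's. Slope estimates like those
of Lemma \ref{slopes} appear in \cite[Sect.~4--5]{BGMN} and
\cite[Lemma 4.4]{BB}, and the proof of \cite[Thm.~5.6]{BGMN} already produces
stable systems from general extensions of torsion sheaves. The induction by
projective bundles in Lemma \ref{tower} is a standard device in the study of
Quot schemes, see \cite{EL,Mo,It}.

Throughout, points are closed points, moduli spaces and fibers carry their
reduced structure, and $\PP(\cdot)$ denotes the space of lines.

\medskip
\textbf{Description of contents.}
In Section 2 we reduce $\alpha$-stability to a condition on subspaces of $V$.
In Section 3 we construct the family of elementary transformations. Theorem
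\ref{main} is proved in Section 4 and Theorem \ref{bundles} in Section 5.
Section 6, which is not needed for either theorem, shows that the same lemmas
also give the biregular description of the compactified fibers found in
\cite{BB}.

\section{Stability and generic generation}

A \emph{subsystem} of a coherent system $(F,V)$ is a pair $(E,W)$, where
$E\subset F$ is a non-zero subbundle and $W\subset V\cap H^0(E)$ is a subspace.
Its \emph{$\alpha$-slope} is
\[
\mu_\alpha(E,W):=\frac{\deg E+\alpha\dim W}{\operatorname{rk}E}.
\]

\begin{definition}
The system $(F,V)$ is \emph{$\alpha$-stable} (resp.\
\emph{$\alpha$-semi-stable}) if $\mu_\alpha(E,W)<\mu_\alpha(F,V)$ (resp.\
$\leq$) for all subsystems $(E,W)\neq(F,V)$.
\end{definition}

From now on $\alpha>\frac dr(r-1)$ and $G:=G_\alpha(r,d,r)$. We take the
following from the construction of the moduli space \cite{KN,LP}. The points of
$G$ are the isomorphism classes of $\alpha$-stable systems of type $(r,d,r)$.
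In any family of systems of this type, the $\alpha$-stable members form an open
subset of the base, and the classifying map from this subset to $G$ is a
morphism.

Let $(F,V)$ be of type $(r,d,r)$, so that $\mu_\alpha(F,V)=\alpha+\frac dr$.
For a subspace $0\neq W\subset V$, let $F_W\subset F$ be the saturation of the
image of $W\otimes\cO_C$. The system is \emph{generically generated} if
$F_V=F$. Equivalently, the evaluation map $V\otimes\cO_C\to F$ is injective,
and then its cokernel has length $d$.

\begin{lemma}\label{slopes}
Let $(F,V)$ be a coherent system of type $(r,d,r)$.
\begin{enumerate}
\item If it is $\alpha$-semi-stable, then it is generically generated.
\item If it is generically generated, then it is $\alpha$-stable (resp.\
$\alpha$-semi-stable) if and only if $\deg F_W<\frac dr\dim W$ (resp.\ $\leq$)
for all $0\neq W\subsetneq V$.
\end{enumerate}
\end{lemma}

\begin{proof}
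A bundle that is generically generated by global sections has degree $\geq0$,
because its determinant has a non-zero section.

(1) If $\operatorname{rk}F_V\leq r-1$, then $(F_V,V)$ destabilizes, since
\[
\mu_\alpha(F_V,V)\geq\frac{\alpha r}{r-1}=\alpha+\frac{\alpha}{r-1}
>\alpha+\frac dr .
\]

(2) Let $(E,W)\neq(F,V)$ be a subsystem of rank $s$. As evaluation is
injective, $\dim W\leq s$. The subsystems with $\dim W=s$ are exactly the
$(F_W,W)$ with $0\neq W\subsetneq V$, and they give the stated inequalities.
Those with $\dim W<s$ impose no condition. Indeed $F/E$ is generically
generated, so $\deg E\leq d$; and since $d-\alpha<\frac dr$, we get
\[
\mu_\alpha(E,W)\leq\frac{d+\alpha(s-1)}{s}=\alpha+\frac{d-\alpha}{s}
<\alpha+\frac dr .\qedhere
\]
\end{proof}

\section{Elementary transformations of the trivial bundle}

Let $E$ be a bundle on $C$, let $p\in C$, and let $\lambda\subset E|_p$ be a
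line. The \emph{elementary transformation} $E[p,\lambda]\subset E(p)$ is the
subsheaf of sections whose polar part at $p$ lies in $\lambda$. A bundle
containing $E$ with colength one lies in some $E(p)$ and is determined by a
line in $E(p)/E$, so it is of this form.

Now fix $V=\CC^r$ and transform $V\otimes\cO_C$ at $n$ distinct points.

\begin{definition}
For $x=(x_i)\in C^n_0$ and $\ell=(\ell_i)\in\PP(V)^n$, let $F_{x,\ell}$ be the
sheaf of $V$-valued rational functions that are regular away from the $x_i$ and
have at $x_i$ at most a simple pole, with polar part in $\ell_i$.
\end{definition}

This bundle has determinant $\cO_C(\sum x_i)$. Together with the constant
functions it forms a generically generated system $(F_{x,\ell},V)$ of type
$(r,n,r)$.

\begin{lemma}\label{dictionary}
Let $(x,\ell)$ and $(x',\ell')$ be points of $C^d_0\times\PP(V)^d$.
\begin{enumerate}
\item The systems $(F_{x,\ell},V)$ and $(F_{x',\ell'},V)$ are isomorphic if and
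only if the two points lie in the same orbit of $\Gamma:=PGL(V)\times\Sigma_d$.
\item For $0\neq W\subset V$ we have
$\deg(F_{x,\ell})_W=\#\{i\mid\ell_i\subset W\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Every $A\in GL(V)$ gives an isomorphism $f\mapsto Af$ from
$(F_{x,\ell},V)$ to $(F_{x,A\ell},V)$, and the order of the pairs
$(x_i,\ell_i)$ is irrelevant. Conversely, an isomorphism of systems induces
some $A\in GL(V)$, and it equals $f\mapsto Af$ because $V$ spans the generic
fiber. So $F_{x',\ell'}=F_{x,A\ell}$ as sheaves of rational functions. Comparing
poles and polar parts gives $\{(x'_i,\ell'_i)\}=\{(x_i,A\ell_i)\}$.

(2) The subbundle $(F_{x,\ell})_W$ consists of the $W$-valued sections. Its
quotient by $W\otimes\cO_C$ has length one at each $x_i$ with
$\ell_i\subset W$, and is zero elsewhere.
\end{proof}

If we perform the transformations one after the other, the points are allowed
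to collide, and we reach all generically generated systems.

\begin{lemma}\label{tower}
For every $n\geq0$ there are a smooth irreducible variety $Y_n$, a vector
bundle $\cF_n$ on $C\times Y_n$ and a map $V\otimes\cO\to\cF_n$ whose
restrictions $V\otimes\cO_C\to F_y$, for $y\in Y_n$, have the following
properties.
\begin{enumerate}
\item They are inclusions of colength $n$, and every inclusion of
$V\otimes\cO_C$ in a vector bundle with colength $n$ occurs among them.
\item The variety $C^n_0\times\PP(V)^n$ is an open subset of $Y_n$, and at its
point $y=(x,\ell)$ the inclusion is $V\otimes\cO_C\subset F_{x,\ell}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $Y_0$ be a point and $\cF_0=V\otimes\cO_C$. Inductively, set
\[
Y_{n+1}:=\PP(\cF_n)=\{(p,y,\lambda)\mid p\in C,\ y\in Y_n,\
\lambda\subset F_y|_p\text{ a line}\}.
\]
This is a projective bundle over $C\times Y_n$, so it is smooth and
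irreducible. Let $\cE$ be the pull-back of $\cF_n$ to $C\times Y_{n+1}$ under
$(q,(p,y,\lambda))\mapsto(q,y)$, and let $D$ be the divisor $\{q=p\}$. The
bundle $\cE|_D$ has a tautological quotient $Q$, with fibers $F_y|_p/\lambda$.
Define
\[
\cF_{n+1}:=\ker\bigl(\cE(D)\to Q\otimes\cO(D)\bigr).
\]
It contains $\cE$, so it receives a map from $V\otimes\cO$. Near a point of
$D$, choose an equation $t$ of $D$ and a frame $e_1,\dots,e_r$ of $\cE$ such
that $e_1$ spans $\lambda$ along $D$. Then $t^{-1}e_1,e_2,\dots,e_r$ is a frame
of $\cF_{n+1}$. Hence $\cF_{n+1}$ is locally free, and its restriction to the
curve over $(p,y,\lambda)$ is $F_y[p,\lambda]$.

Suppose that $F$ contains $V\otimes\cO_C$ with colength $n+1$. The torsion
sheaf $F/(V\otimes\cO_C)$ has a quotient of length one, and by induction the
kernel of the map from $F$ to this quotient is some $F_y$. So $F$ is some
$F_y[p,\lambda]$, which proves (1). On the open subset of $C\times Y_n$ where
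$y=(x,\ell)$ and $p\neq x_1,\dots,x_n$, the map $V\otimes\cO\to\cF_n$ is an
isomorphism. The part of $Y_{n+1}$ lying over this subset is therefore
$C^{n+1}_0\times\PP(V)^{n+1}$, which proves (2).
\end{proof}

\section{The fibration over the symmetric product}

Recall that, by definition,
\[
M=\operatorname{Proj}\bigoplus_{m\geq0}
H^0\bigl(\PP(V)^d,\cO(m,\dots,m)\bigr)^{SL(V)}.
\]
Let $P_0\subset\PP(V)^d$ be the set of $\ell$ such that any $r$ of the lines
$\ell_i$ span $V$. It is the locus where the invariant section
\[
\delta:=\prod_{i_1<\dots<i_r}\det(\ell_{i_1},\dots,\ell_{i_r})
\]
does not vanish. So $P_0$ is affine, and its affine quotient is the open set
$M_0:=\{\delta\neq0\}\subset M$. Since $d\geq r+1$, each $\ell\in P_0$ contains
a projective frame and has trivial stabilizer in $PGL(V)$. All orbits in $P_0$
then have the same dimension, hence are closed, and $P_0\to M_0$ is a geometric
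quotient. Consequently the dense open subset
\[
X_0:=(C^d_0\times M_0)/\Sigma_d\subset X
\]
is the geometric quotient of $Z:=C^d_0\times P_0$ by $\Gamma$.

\begin{proof}[Proof of Theorem \ref{main}]
Let $Y^s\subset Y_d$ be the open set where $(F_y,V)$ is $\alpha$-stable. If
$\ell\in P_0$, a subspace $0\neq W\subsetneq V$ contains at most $\dim W$ of
the $\ell_i$, and $\dim W<\frac dr\dim W$. By Lemmas \ref{dictionary}(2) and
\ref{slopes}(2), the non-empty open set $Z\subset Y_d$ is contained in $Y^s$.

The classifying morphism $Y^s\to G$ is surjective, by Lemmas \ref{slopes}(1)
and \ref{tower}(1). Since $Y_d$ is irreducible, $G$ is irreducible and the
image of $Z$ is dense in it. By Lemma \ref{dictionary}(1), the map $Z\to G$
factors through an injective morphism $X_0\to G$. An injective dominant
morphism of irreducible complex varieties is birational.
\end{proof}

\section{Application to moduli of vector bundles}

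In this section $g>1$ and $d=rg$. We use the classical fact that $\urg$ is
irreducible of dimension $r^2(g-1)+1$ \cite[Ch.~5]{Ne}. This is also the
dimension of $X$, which equals $\dim Z-\dim\Gamma=rd-(r^2-1)$.

\begin{proof}[Proof of Theorem \ref{bundles}]
Fix $p\in C$. The condition $h^0(F_y(-p))=0$ is open on $Y_d$. To see that it
holds somewhere, take $N\in\pic^{g-1}(C)$ with $h^0(N)=0$. By Riemann--Roch
$N(p)$ has a non-zero section, so $V\otimes N(p)$ is one of the $F_y$, and it
satisfies the condition. As $Y_d$ is irreducible, the condition defines a
non-empty $\Gamma$-invariant open subset $Z'\subset Z$. Let $X'\subset X_0$ be
its quotient.

Let $F=F_y$ with $y\in Z'$. Then $H^0(F)$ injects into $F|_p$, so $H^0(F)=V$.
Moreover $F$ is stable. Indeed, a subbundle $E$ of rank $0<s<r$ and degree
$\geq gs$ would have $h^0(E)\geq s$ by Riemann--Roch, and $(E,H^0(E))$ would
contradict the $\alpha$-stability of $(F,V)$. We thus get a morphism
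$X'\to\urg$, which is injective because $F$ determines $V$. By equality of
dimensions it is dominant, hence birational. Twisting by a line bundle gives
$\urg\cong\uu$, which proves the first assertion.

Since $\det F_{x,\ell}=\cO_C(\sum x_i)$, this birational map commutes with the
natural surjections of $X$ and $\urg$ onto $\pic^{rg}(C)$. It is an isomorphism
outside proper closed subsets, and for dimension reasons these contain no
component of the fibers over a general $L\in\pic^{rg}(C)$. So the two fibers
over $L$ are birational. One is $\pi^{-1}(|L|)$, a fibration with fiber $M$
over $|L|$, and $|L|\cong\PP^{(r-1)g}$ because $rg>2g-2$. The other is the
moduli space of semi-stable bundles with determinant $L$, which is isomorphic
to $\su$ through the twist by an $r$-th root of $L^{-1}$.
\end{proof}

\section{A complement on the fundamental map}

Let $\bar G$ be the projective moduli space of S-equivalence classes of
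$\alpha$-semi-stable systems of type $(r,d,r)$. Following \cite{BB}, we call
the zero divisor of $\det(V\otimes\cO_C\to F)$ the \emph{fundamental divisor}
of $(F,V)$. For $(F_{x,\ell},V)$, evaluation near $x_i$ is
$\operatorname{diag}(t,1,\dots,1)$ in suitable frames, with $t$ a local
coordinate, and its kernel at $x_i$ is $\ell_i$. The fundamental divisor is
then $\sum x_i$, so our fibration $\pi$ agrees birationally with that of
\cite{BB}.

To recover \cite[Thms.~6.1 and 6.3]{BB} as well, we need two more standard
facts.
\begin{enumerate}
\item[(a)] A point $\ell\in\PP(V)^d$ is GIT semi-stable if and only if
$\#\{i\mid\ell_i\subset W\}\leq\frac dr\dim W$ for all subspaces $W\subset V$
\cite[Ch.~II, Thm.~1]{DO}.
\item[(b)] Families of $\alpha$-semi-stable systems induce morphisms to
$\bar G$. There is such a family $(\cF,\cV)$ over a scheme $R$, containing all
these systems, such that $R\to\bar G$ is a good quotient by a reductive group
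whose orbits consist of isomorphic systems \cite{KN,LP}.
\end{enumerate}

\begin{proposition}
The fundamental divisor defines a surjective morphism
$\Phi\colon\bar G\to C^{(d)}$, and $\Phi^{-1}(B)\cong M$ for every reduced
divisor $B=\sum x_i$.
\end{proposition}

\begin{proof}
By Lemma \ref{slopes}(1), the determinant of evaluation cuts out a relative
effective divisor on $C\times R$. The resulting morphism $R\to C^{(d)}$ is
invariant, so it descends to $\Phi$.

By (a) and Lemmas \ref{slopes}(2) and \ref{dictionary}(2), the system
$(F_{x,\ell},V)$ is $\alpha$-semi-stable exactly when $\ell$ is GIT
semi-stable. Hence $\ell\mapsto(F_{x,\ell},V)$ induces a morphism
$M\to\Phi^{-1}(B)$.

Let $R_B\subset R$ be the fiber over $B$. For each of its members, the cokernel
of evaluation has length one at every $x_i$ and vanishes elsewhere. So this
member is isomorphic to some $(F_{x,\ell},V)$, and $\ell$ is semi-stable. The
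kernels of evaluation at the $x_i$ form line subbundles of $\cV|_{R_B}$. In
local frames of $\cV$ they define morphisms to $M$ that do not depend on the
frames, hence an invariant morphism $R_B\to M$. In characteristic zero
$R_B\to\Phi^{-1}(B)$ is again a good quotient, so we obtain a morphism
$\Phi^{-1}(B)\to M$. It sends the class of $(F_{x,\ell},V)$ to the class of
$\ell$. The two morphisms are mutually inverse on points, and therefore as
morphisms of reduced varieties.

Finally, the image of $\Phi$ is closed and contains all reduced divisors, so
$\Phi$ is surjective.
\end{proof}

\end{document}
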